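\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Bernstein-Sato polynomials of ideals of general forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the Bernstein-Sato polynomial of the ideal generated by $r\geq 2$ general forms of degree $d$ in $n$ variables, and thus of the cone over a general complete intersection of $r$ hypersurfaces of degree $d$. The main step is an exact version of the Kashiwara-Lichtin estimate, which also computes the Bernstein-Sato polynomial of every ideal whose blow-up is a log resolution.
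\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\dots,f_r$ be nonzero regular functions on a smooth irreducible affine complex variety $X$ of dimension $n\geq 1$, and let $I$ be the ideal they generate. Budur, Musta\c{t}\u{a} and Saito \cite{BMS06a} attached to $I$ a Bernstein-Sato polynomial $b_I(s)$, which generalizes that of a single function. By a theorem of Musta\c{t}\u{a} \cite[Theorem 1.1]{Mus22}, which can serve as the definition here,
\begin{equation}\label{mustata}
(s+1)\,b_I(s)=b_g(s), \qquad g=y_1f_1+\cdots+y_rf_r\in \cO(X\times \A^r),
\end{equation}
where $b_g(s)$ is the monic polynomial of least degree with $b_g(s)g^s\in \cD[s]g^{s+1}$. For instance, $b_I(s)=s+r$ if $I$ defines a smooth subvariety of codimension $r$.

One of the first computations in the theory is that of the cone over a smooth hypersurface $\{f=0\}\subset\mathbb{P}^{n-1}$ of degree $d\geq 2$ (see \cite{Yan78}):
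\begin{equation}\label{classical}
b_f(s)=(s+1)\prod_{k=0}^{n(d-2)}\Big(s+\frac{n+k}{d}\Big).
\end{equation}
The corresponding problem for complete intersections has, to our knowledge, remained open, even for general equations of the same degree. Chen, Dirks and Musta\c{t}\u{a} \cite{CDM25} computed the minimal exponent of the cone over a smooth complete intersection. By a theorem of Dirks \cite{Dir23}, this gives the largest root of $b_I(s)/(s+r)$. We determine the whole polynomial for general equations of equal degree.

\begin{theorem}\label{main thm}
Let $n,r,d\geq 2$, let $I\subset\C[x_1,\dots,x_n]$ be generated by $r$ general forms of degree $d$, and put $\rho=\max(r,\lceil n/d\rceil)$. If $r\leq n$, then
$$
b_I(s)=(s+r)\,\prod_{k=0}^{d-1}\Big(s+\frac{n+k}{d}\Big)\prod_{j=\rho+1}^{n+r-1-\rho}(s+j).
$$
If $r>n$, then $b_I(s)=\prod_{k=0}^{d-1}\big(s+\frac{n+k}{d}\big)$.
\end{theorem}

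In contrast with (\ref{classical}), there are only $d-1$ nonintegral roots, however large $n$ is. The last product, which may be empty, comes from the nonzero primitive Hodge numbers of the complete intersection.

The middle product is an instance of a formula that needs no homogeneity. Let $\fa\subset\cO(X)$ be a nonzero ideal whose blow-up $\pi:Y\to X$ is a log resolution. That is, $Y$ is smooth and $\fa\cO_Y=\cO_Y(-E)$, where $E=\sum_i a_iE_i$ has simple normal crossing support. Write $K_{Y/X}=\sum_i k_iE_i$ and $E_J=\bigcap_{i\in J}E_i$, with $E_\emptyset=Y$, and put
$$
\beta_J(s)=\prod_{i\in J}\prod_{j=1}^{a_i}\Big(s+\frac{k_i+j}{a_i}\Big),\qquad
\beta(s)=\lcm\{\beta_J(s)\mid E_J\neq\emptyset\}.
$$

\begin{theorem}\label{resolution thm}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item $b_{\fa}(s)=\beta(s)$.
\item Suppose that $\fa=(u_1,\dots,u_\ell)^d$ with $d\geq2$, and let $I$ be generated by $r\geq 2$ general forms of degree $d$ in $u_1,\dots,u_\ell$ with complex coefficients. Then
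$$
b_I(s)=\beta(s)\prod_{j\in S}(s+j),
$$
where $S$ is a finite set of integers $\geq r$, which is empty if $r>n$.
\end{enumerate}
\end{theorem}

For a single function, Kashiwara \cite{Kas76} and Lichtin \cite{Lic89} showed that every root has the form $-(k_i+j)/a_i$ with $j\geq1$, in terms of the data of a log resolution. Their theorem does not say which candidates occur. Deciding this for a generic irreducible plane curve germ is the content of Yano's conjecture, proved by Blanco \cite{Bla21}. For the ideals in Theorem \ref{resolution thm} we obtain the answer in any dimension and with multiplicities, except that for $r\leq n$ we determine the set $S$ only in the situation of Theorem \ref{main thm}. Earlier computations for nonprincipal ideals include the roots for monomial ideals \cite{BMS06b} and the polynomial for generic maximal minors \cite{LRWW17}.

The strategy is to study $g$ first on the open set $y\neq0$, where $\pi$ induces a log resolution of $g$. We use the direct image construction of Kashiwara and Lichtin, and show that it loses nothing at general points of the characteristic variety whose $y$-covector is nonzero. At these points we are in the situation of the good Lagrangians of Sato, Kashiwara, Kimura and Oshima \cite{SKKO80}, and our multiplicity count follows their idea. (Budur \cite{Bud12} asked whether this microlocal calculus can be made to work for ideals.) The other components of the characteristic variety are dealt with by Hartogs' theorem, using $r\geq2$. Finally, the roots supported on $y=0$ are read off from the Jacobian ring of $g$.

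\subsection{Outline of the paper}

In \S\ref{setup} we deduce both theorems from a computation of the Bernstein-Sato polynomial of $g$ on $y\neq 0$. That computation is Lemma \ref{main lemma}, proved in \S\ref{main lemma sec}. In \S\ref{remarks} we comment on the hypotheses, on minimal exponents, and on polynomials with prescribed integer roots.

\section{The setup and proofs of the theorems}\label{setup}

Our reference for $\cD$-modules is \cite{HTT08}. Put $U=\A^r\setminus\{0\}$, and let $b^\circ(s)$ be the Bernstein-Sato polynomial of $g|_{X\times U}$. It divides $b_g(s)$. Let $e$ be the class of $g^s$ in
$$
\cN=\cD[s]g^s/\cD[s]g^{s+1},
$$
so that $b_g(s)$ generates the annihilator of $e$ in $\C[s]$. By \cite{Kas76}, the module $\cN$ is holonomic and the roots of $b_g(s)$ are negative rational numbers. The Euler operator $\theta=\sum_j y_j\partial_{y_j}$ acts on $\C[s]e$ as multiplication by $s$.

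The two polynomials $b_g$ and $b^\circ$ were compared in \cite{CDMO24,Dir23} in connection with minimal exponents. We need the following form of this comparison.

\begin{lemma}\label{zero section}
We have $b_g(s)=b^\circ(s)\prod_{j\in S}(s+j)$ for a finite set $S$ of integers $\geq r$. If $r>n$, then $S$ is empty.
\end{lemma}

\begin{proof}
The annihilator of $v=b^\circ(s)e$ in $\C[s]$ is generated by $b_g/b^\circ$, and $\cD v$ is supported on $y=0$. By Kashiwara's equivalence, $\theta$ acts semisimply on $\cD v$, with eigenvalues among $-r,-r-1,\dots$. This gives the first assertion.

Suppose that $v\neq0$. Then $\Ch(\cD v)$ contains all covectors $\sum_j\eta_jdy_j$ at some point $(x,0)$. If $F\in\cO(X)[T_1,\dots,T_r]$ is homogeneous and $F(f_1,\dots,f_r)=0$, then $F(\partial_{y_1},\dots,\partial_{y_r})$ kills $g^s$ and hence $v$. So $F(x,\eta)=0$ for all $\eta$. These $F$ define the blow-up of $I$ in $X\times\mathbb{P}^{r-1}$, which therefore contains $\{x\}\times\mathbb{P}^{r-1}$. Its fibers over $X$ have dimension at most $n-1$, so $r\leq n$.
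\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution thm}]
For (i), choose nonzero generators $f_1,\dots,f_r$ of $\fa$ with $r\geq n+2$, allowing repetitions. For (ii), take the given generators of $I$. In both cases $b^\circ(s)=(s+1)\beta(s)$ by Lemma \ref{main lemma} below. Now apply Lemma \ref{zero section} and (\ref{mustata}).
\end{proof}

For the rest of this section, $X=\A^n$ and $f_1,\dots,f_r$ are general forms of degree $d\geq 2$ in $x_1,\dots,x_n$. If $r\leq n$, they define a smooth complete intersection $V\subset\mathbb{P}^{n-1}$ of dimension $m=n-r-1$, which is empty for $r=n$. Let $Z\subset\A^n$ be their zero locus and $K=Z\cap S^{2n-1}$ its link. The Jacobian ring
$$
A=\C[x,y]/(\partial_{x_1}g,\dots,\partial_{x_n}g,f_1,\dots,f_r)
$$
is bigraded by the degrees in $x$ and in $y$. We write $A_j$ for its part of bidegree $(dj-n,\,j-r)$. For $r<n$, the extension of Griffiths' theorem to complete intersections \cite{Ter90,AS06} states that
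\begin{equation}\label{griffiths}
\dim A_{r+q}=h^{m-q,q}_{\rm prim}(V)\qquad\text{for all } q\in\mathbb{Z},
\end{equation}
where $H^m_{\rm prim}(V)$ is the cokernel of $H^m(\mathbb{P}^{n-1},\C)\to H^m(V,\C)$.

\begin{lemma}\label{jacobian}
Let $2\leq r\leq n$.
\begin{enumerate}[(a)]
\item If $r<n$, then $A_j\neq0$ if and only if $\rho\leq j\leq n+r-1-\rho$. If $r=n$, then $\dim A_n=1$ and $A_j=0$ for $j\neq n$.
\item If $A_j\neq0$, then $b_g(-j)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $j<\rho$ one of the two degrees is negative, so $A_j=0$. If $r=n$, then $\C[x]/I$ is Artinian with one-dimensional top part in degree $dn-n$, and the assertion follows.

Let $r<n$. We check that $A_\rho\neq0$. If $\rho=r$, then $A_\rho=(\C[x]/I)_{dr-n}$, which is nonzero because $V\neq\emptyset$. If $\rho>r$, then $0\leq d\rho-n\leq d-1$. There are no relations in this bidegree unless $d\rho-n=d-1$. In that case the relations span a space of dimension at most
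$$
n\dim\C[y]_{\rho-r-1}<\dim\C[x]_{d-1}\cdot\dim\C[y]_{\rho-r}.
$$
By (\ref{griffiths}) and Hodge symmetry, $\dim A_j=\dim A_{n+r-1-j}$. So the last nonzero $A_j$ is the one with $j=n+r-1-\rho$. For $j\geq\rho$, the vanishing of $A_j$ implies that of $A_{j+1}$, so there are no gaps.

(b) Let $\Omega=\{g\neq0\}\subset\A^{n+r}$. The space $H^{n+r}(\Omega,\C)$ consists of algebraic top forms modulo exact ones. Let $P_j$ be the span of the classes of $\varphi g^{-j}dx\,dy$ for $\varphi\in\C[x,y]$. A form of nonzero weight for scaling $x$ or $y$ is exact, so it suffices to take $\varphi$ of bidegree $(dj-n,j-r)$. In particular $P_j=0$ for $j<r$. For $j\geq r\geq 2$, integration by parts shows that $P_j/P_{j-1}$ is a quotient of $A_j$.

The map $(x,g):\Omega\to(\C^n\setminus Z)\times\C^*$ is an affine space bundle. Hence
$$
\dim H^{n+r}(\Omega,\C)\geq\dim H^{n+r-1}(S^{2n-1}\setminus K,\C)\geq\sum_j\dim A_j .
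$$
The second inequality is clear for $r=n$. For $r<n$, the middle term is $\dim\widetilde{H}_m(K,\C)$ by Alexander duality. This is at least $\dim H^m_{\rm prim}(V)$ by the Gysin sequence of $K\to V$ and the Lefschetz hyperplane theorem, and (\ref{griffiths}) applies. We conclude that $P_j/P_{j-1}\simeq A_j$ for all $j$.

If $b_g(-j)\neq0$, then $g^{-j}\in\cD g^{-j+1}$. Integrating by parts gives $P_j=P_{j-1}$, so $A_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Apply Theorem \ref{resolution thm}(ii) to $\fa=(x_1,\dots,x_n)^d$. There is a single divisor $E_1$, with $a_1=d$ and $k_1=n-1$, so $\beta(s)=\prod_{k=0}^{d-1}(s+\frac{n+k}{d})$. This settles the case $r>n$. Let $r\leq n$. We must show that
$$
S=\{r\}\cup\{j\mid\rho<j\leq n+r-1-\rho\}.
$$
Put $c=\lceil n/d\rceil$. Then $-c$ is the only integer root of $\beta$, and $c<n$.

On $x\neq0$, the Bernstein-Sato polynomial of $g$ is $b'(s)=(s+1)(s+r)$ if $r<n$, and $b'(s)=s+1$ if $r=n$. The element $b'(s)e$ is supported on $x=0$, and $\sum_ix_i\partial_{x_i}$ acts on $\C[s]e$ as multiplication by $ds$. As in Lemma \ref{zero section}, it follows that $b_g/b'$ has simple roots. Thus $c\notin S$ unless $c=r$.

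Let $j\in S$ with $j\neq r$. The polynomial $b_g(s)/(s+j)$ is divisible by both $b^\circ$ and $b'$, so the nonzero element $v=\frac{b_g(s)}{s+j}e$ is supported at the origin of $\A^{n+r}$. By Kashiwara's equivalence, $\cD v$ is a direct sum of copies of $\C[\partial_x,\partial_y]$. The two Euler operators act on $v$ by $-dj$ and $-j$, so $v$ has bidegree $(dj-n,j-r)$ in $\partial_x,\partial_y$. Hence $\varphi v\neq0$ for some $\varphi\in\C[x,y]$ of this bidegree. On the other hand, the partial derivatives of $g$ kill $(s+1)e$, and so they kill $v$. Therefore $A_j\neq0$. Since $j\neq r,c$, Lemma \ref{jacobian}(a) gives $\rho<j\leq n+r-1-\rho$. Conversely, each $j$ in this range satisfies $b_g(-j)=0$ by Lemma \ref{jacobian} and $b^\circ(-j)\neq0$, so it lies in $S$.

It remains to show that $r\in S$. We have $b_g(-r)=0$: for $r<n$ because $b'$ divides $b_g$, and for $r=n$ by Lemma \ref{jacobian}. This suffices if $c\neq r$.

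Suppose that $c=r$, so that $r<n$ and $dr\geq n$. Choose a form $\varphi(x)$ of degree $dr-n$ that does not vanish identically on $Z$. Integrating first over $y$ and then radially in $x$, we find that up to a positive constant
$$
\int_{\C^{n+r}}|g|^{2s}|\varphi|^2\exp(-|x|^2-|y|^2)
=\Gamma(s+1)\,\Gamma(ds+dr)\int_{S^{2n-1}}|\varphi|^2\Big(\sum_j|f_j|^2\Big)^s.
$$
Since $\sum_j|f_j|^2$ is comparable to the squared distance to $K$, a submanifold of real codimension $2r$, the last integral converges for $s>-r$ and tends to $+\infty$ as $s\to-r$. So the meromorphic continuation of the left side has a pole of order at least $3$ at $-r$. By Bernstein's argument, that is, by iterating the functional equation of $g$ and integrating by parts, this order is at most the number of roots of $b_g$ in $\{-r,\dots,-1\}$, counted with multiplicity. The polynomial $b^\circ=(s+1)\beta$ accounts for only two of them, so $r\in S$.
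\end{proof}

\section{Main lemma}\label{main lemma sec}

We return to the notation of Theorem \ref{resolution thm} and consider two cases.
\begin{enumerate}[(A)]
\item The functions $f_1,\dots,f_r$ generate $\fa$, and $r\geq n+2$. Here we let $L$ be their linear span.
\item We have $\fa=(u_1,\dots,u_\ell)^d$ with $d\geq2$, the space $L$ is spanned by the monomials of degree $d$ in the $u_i$, and $f=(f_1,\dots,f_r)\in L^r$ is general, with $r\geq2$.
\end{enumerate}

\begin{lemma}\label{main lemma}
In both cases $b^\circ(s)=(s+1)\beta(s)$.
\end{lemma}

\begin{proof}
Put $\cX=X\times U$, $\cY=Y\times U$ and $N=n+r$. We also write $\pi$ for the map $\cY\to\cX$, and $\cN$ for $\cN|_{\cX}$. Put $b_J(s)=(s+1)\beta_J(s)$ and $E_J^\circ=E_J\setminus\bigcup_{i\notin J}E_i$. We view $L$ as a space of sections of $\cO_Y(-E)$. It embeds $Y$ in $X\times\mathbb{P}(L^*)$.

\smallskip
\noindent{\it Step 1: coordinates.} Near $p\in E_J^\circ$, choose coordinates $z_1,\dots,z_n$ with $E_i=\{z_i=0\}$ for $i\in J$, and write $f_j=h_j\prod_{i\in J}z_i^{a_i}$. Then
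$$
g=h\prod_{i\in J}z_i^{a_i},\qquad h=\sum_jy_jh_j.
$$
For fixed $y$ we write $h_y\in L$ for the section given by $h$. The functions $z_i$ ($i\in J$) and $h$ are part of a coordinate system on $\cY$. This is clear where some $h_j$ is nonzero, which is everywhere in case (A). In case (B), Bertini's theorem shows that $dh_1,\dots,dh_r$ are linearly independent on $E_J$ at each common zero of the $h_j$, and the claim follows there because $y\neq0$.

Let $W\subset T^*\cY$ be the closure of the set of scalar multiples of $dg$ over $g\neq0$. Locally, $W$ is the reduced and irreducible complete intersection consisting of the covectors
\begin{equation}\label{W}
\sum_{i\in J}\zeta_i\,dz_i+\tau\,dh\qquad\text{with}\quad z_i\zeta_i=a_i\tau h\quad(i\in J).
\end{equation}
Consider the natural maps
$$
T^*\cY\xleftarrow{\ \phi\ }\cY\times_{\cX}T^*\cX\xrightarrow{\ \varpi\ }T^*\cX .
$$
We write points of the middle term as $(p,y,\xi,\eta)$, with $\xi\in T^*_{\pi(p)}X$ and $\eta\in T_y^*U$. Let $\widetilde W$ be the scheme $\phi^{-1}(W)\cap\{\eta\neq0\}$. It is proper over $\{\eta\neq0\}\subset T^*\cX$. Let $\sigma=\sum_jy_j\eta_j$ be the symbol of $\theta$.

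On $\widetilde W$ we have $\eta_j=\tau h_j(p)$, hence $\tau\neq0$ and $\sigma=\tau h$. By (\ref{W}), the functions $g$ and $\sigma$ have the same zero set on $\widetilde W$. This set is the union of the schemes $\Lambda_J$ defined by
\begin{equation}\label{Lambda}
\begin{gathered}
p\in E_J,\qquad \eta=\tau\,(h_1(p),\dots,h_r(p))\neq0,\\
h_y(p)=0,\qquad \pi^*\xi=\tau\,d_ph_y\ \text{ on }T_pE_J .
\end{gathered}
\end{equation}

\smallskip
\noindent{\it Step 2: the geometry of the $\Lambda_J$.} We claim the following.
\begin{enumerate}[(a)]
\item Each $\Lambda_J$ is smooth of pure dimension $N$, and $\dim(\Lambda_J\cap\Lambda_{J'})<N$ for $J\neq J'$.
\item A general point $w$ of any component of $\Lambda_J$ is the only point of $\widetilde W$ over $\varpi(w)$.
\item If $E_J\neq\emptyset$, then $\Lambda_J\neq\emptyset$.
\end{enumerate}

Since $Y\to X\times\mathbb{P}(L^*)$ is an embedding, for fixed $p$ and $\tau\neq0$ the linear map
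$$
T^*_{\pi(p)}X\oplus L\longrightarrow\C\oplus T_p^*Y,\qquad(\xi,l)\longmapsto(l(p),\ \pi^*\xi-\tau\,d_pl)
$$
is surjective. In case (A) the map $y\mapsto h_y$ is surjective as well. So the last line of (\ref{Lambda}) imposes $1+\dim E_J$ independent linear conditions on $(\xi,y)$, and $\Lambda_J$ is smooth of dimension $N$. On $\Lambda_J\cap\Lambda_{J'}$, we have $p\in E_{J\cup J'}$ and the last equation holds on $T_pE_{J\cap J'}$, so the dimension is smaller. In case (B) we let $f$ vary in $L^r$. For fixed $y\neq 0$ the map $f\mapsto h_y$ is surjective, so the same count applies to the total spaces $\Lambda_J^{\rm univ}\to L^r$, which are smooth of pure dimension $N+\dim L^r$. Passing to a general fiber gives (a).

In case (A), the point $p$ is determined by $\pi(p)$ and $[\eta]=[h_1(p):\dots:h_r(p)]$, which gives (b). For (c), fix $p\in E_J$. As $r>n+1$, some $h_y$ with $y\neq0$ vanishes to order at least two at $p$, and we can take $\xi=0$.

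Now consider case (B). Let $L_p\subset L$ be the space of sections vanishing to order at least two at $p$, and let $x=\pi(p)$. Then $L_p$ has no base point on $\pi^{-1}(x)\setminus\{p\}$. Indeed, given a point $q$ of this set, some linear combination $u$ of the $u_i$, viewed as a section of $(u_1,\dots,u_\ell)\cO_Y$, vanishes at $p$ but not at $q$, and $u^d\in L_p$. Stratify $\pi^{-1}(x)\setminus\{p\}$ by finitely many smooth varieties, each contained in some $E_{J'}^\circ$. By Bertini's theorem on these strata, a general element $l$ of any coset of $L_p$ in $L$ has the following property:
\begin{itemize}
\item[$(*)$] there is no point $q\neq p$ in any $\pi^{-1}(x)\cap E_{J'}^\circ$ such that $l(q)=0$ and $d_ql$ vanishes on $T_qE_{J'}\cap\ker d_q\pi$.
\end{itemize}
Adding elements of $L_p$ to the $f_j$ preserves (\ref{Lambda}). Hence the constructible subset of $\Lambda_J^{\rm univ}$ where $h_y$ fails $(*)$ contains no nonempty open set. For general $f$, it therefore meets $\Lambda_J$ in dimension less than $N$. Let $w=(p,y,\xi,\eta)\in\Lambda_J$ lie outside this subset. Any point $(q,y,\xi,\eta)\in\widetilde W$ has $\sigma=0$, so it satisfies (\ref{Lambda}) for the set $J'$ with $q\in E_{J'}^\circ$. Then $(*)$ forces $q=p$, which proves (b).

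For (c), fix a component of $E_J$. Let $G$ be a connected component of a general fiber of its map onto its image in $X$, chosen independently of $f$. Then $G$ is smooth and projective, $T_pG=T_pE_J\cap\ker d_p\pi$ for $p\in G$, and $L$ is very ample on $G$. The pairs $(p,l)\in G\times L$ with $l(p)=0$ and $d_pl|_{T_pG}=0$ form an irreducible variety of dimension $\dim L-1$. Its projection to $L$ is proper, and by Bertini's theorem the fiber over a general $l\in L_p$ is a single point. So the image is a hypersurface containing $0$, and it is a cone. Since $r\geq2$, it contains $h_y$ for some $y\neq0$. Let $p\in G$ be a corresponding point. For general $f$, the differentials $dh_j$ are independent on $G$ at all common zeros of the $h_j$ on $G$, so $p$ is not such a zero. As $d_ph_y$ vanishes on $T_pE_J\cap\ker d_p\pi$, we can solve (\ref{Lambda}) for $\xi$. This proves (c).

\smallskip
\noindent{\it Step 3: the local picture.} Fix a general point $w=(p,y,\xi,\eta)$ of a component of $\Lambda_J$, and put $w'=\varpi(w)$. By (a), $w$ lies on no other $\Lambda_{J'}$. Thus $p\in E_J^\circ$, and $\zeta_i(w)\neq0$ for all $i\in J$. On $\widetilde W$ near $w$ we then have $z_i=a_i\sigma/\zeta_i$ and $h=\sigma/\tau$. It follows that $\sigma$ generates the ideal of $\Lambda_J$, and that
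\begin{equation}\label{order}
g=(\text{unit})\cdot\sigma^{1+\sum_{i\in J}a_i}=(\text{unit})\cdot\sigma^{\deg b_J}.
\end{equation}
The scheme $\widetilde W$ is cut out by $N-1$ equations in a smooth variety of dimension $2N$, and $\Lambda_J$ is smooth of dimension $N$. So $\widetilde W$ is smooth of dimension $N+1$ at $w$.

By (b), the map $\varpi|_{\Lambda_J}$ is generically injective, hence unramified at the general point $w$. Since $\sigma$ is a function on $T^*\cX$, the map $\varpi|_{\widetilde W}$ is also unramified at $w$. It is proper over a neighborhood of $w'$, and its fiber over $w'$ is $\{w\}$. Hence it is a closed immersion over a neighborhood of $w'$. We denote its smooth image there by $W'$.

\smallskip
\noindent{\it Step 4: the direct image.} This step is local on $X$. We trivialize the canonical bundle of $\cX$ by $\omega=dx\,dy$ and pass to right modules, as in \cite{Lic89}. Let $M$ be the $\cD_{\cX}[s]$-module generated by $\omega g^s$, and let $\cM$ be the $\cD_{\cY}[s]$-module generated by $\pi^*\omega\,g^s$. On these generators $s$ acts as a first order operator in $y$ with symbol $\pm\sigma$. So both modules are cyclic over $\cD$, and we give them the filtrations induced by the order filtration. Both carry the injective $\cD$-linear operator $t$ that replaces $s$ by $s+1$. It multiplies the generator by $g$, and $M/tM$ is the right module corresponding to $\cN$.

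In the coordinates of Step 1, $\cM$ corresponds to the left module generated by $h^s\prod_{i\in J}z_i^{a_is+k_i}$. This element is killed by $z_i\partial_{z_i}-a_ih\partial_h-k_i$ and by the derivatives in the remaining coordinates, so $\gr\cM$ is a quotient of $\cO_W$. Applying $\partial_h\prod_i\partial_{z_i}^{a_i}$ to $g$ times this element shows that
\begin{equation}\label{local}
b_J(s)\cM\subset t\cM\qquad\text{outside}\quad\bigcup_{i\notin J}E_i\times U .
\end{equation}

Let $\cP=\mathcal{H}^0\pi_+\cM$. The generator of $\cM$ defines a section $\nu$ of $\cP$, and $\cP'=\nu\cD_{\cX}$ is stable under $s$ and $t$. The map $\pi$ is an isomorphism over $g\neq0$, and $M$ has no sections supported on $g=0$. So $\nu\mapsto\omega g^s$ defines a surjection $\cP'\to M$ compatible with $s$ and $t$. We claim that
\begin{equation}\label{microlocal}
w'\notin\Ch(\cP/\cP')\qquad\text{and}\qquad\gr M=\cO_{W'}\ \text{ near }w'.
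\end{equation}

To see this, we use the Rees algebra $\cR=\bigoplus_kF_k\cD_{\cX}\,\hbar^k$. Let $C$ be a coherent graded $\cR$-module, let $T$ be its $\hbar$-power torsion, and let $C[\hbar]$ be the kernel of $\hbar$. There is an exact sequence of coherent sheaves on $T^*\cX$
\begin{equation}\label{rees}
0\to T/\hbar T\to C/\hbar C\to\gr\big(C/(\hbar-1)C\big)\to0.
\end{equation}
Moreover $T/\hbar T$ and $C[\hbar]$ have the same support, as one sees by filtering $T$ by the images, and by the kernels, of the powers of $\hbar$.

Let $\mathcal{K}$ be the derived direct image of the Rees module of $\cM$. It has $\cR$-coherent cohomology, and its derived reduction modulo $\hbar$ is $R\varpi_*L\phi^*\gr\cM$; see \cite{Lau83}. Put $H=\mathcal{H}^0\mathcal{K}$, so that $H/(\hbar-1)H=\cP$, and view $\nu$ as a section of $H$. Then $H/\hbar H$ embeds in $\mathcal{H}^0R\varpi_*L\phi^*\gr\cM$. Near $w'$, Step 3 shows that the latter sheaf is $\varpi_*\phi^*\gr\cM$, a quotient of $\cO_{W'}$ generated by the image of $\nu$. Thus for $C=H/\nu\cR$, the sheaf $C/\hbar C$ vanishes near $w'$. By (\ref{rees}) we get $w'\notin\Ch(\cP/\cP')$, and also $C[\hbar]=0$ near $w'$. The latter gives $\nu\cR/\hbar\,\nu\cR=H/\hbar H$ near $w'$.

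Restricting to $g\neq0$ as before, we see that $\nu\cR$ surjects onto the Rees module of $M$. So $\gr M$ is a quotient of $\cO_{W'}$ near $w'$. Its support contains all multiples of $dg$ over $g\neq0$, and these are dense in the smooth variety $W'$. This proves (\ref{microlocal}).

Next we show that
\begin{equation}\label{upper}
w'\notin\Ch(b_J(s)\cN).
\end{equation}
Let $\cM'=b_J(s)(\cM/t\cM)$. By (\ref{local}), $\cM'$ vanishes near $(p,y)$. Kashiwara's estimate $\Ch(\mathcal{H}^0\pi_+\cM')\subset\varpi\phi^{-1}\Ch(\cM')$, together with (b), shows that $w'\notin\Ch(\mathcal{H}^0\pi_+\cM')$. The action of $b_J(s)$ on $\mathcal{H}^0\pi_+(\cM/t\cM)$ factors through $\mathcal{H}^0\pi_+\cM'$, and $\cP/t\cP$ is a submodule of $\mathcal{H}^0\pi_+(\cM/t\cM)$. Hence $w'\notin\Ch(b_J(s)(\cP/t\cP))$. The kernel of $\cP'/t\cP'\to\cP/t\cP$ is a subquotient of $\cP/\cP'$, and $M/tM$ is a quotient of $\cP'/t\cP'$. So (\ref{upper}) follows from (\ref{microlocal}).

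\smallskip
\noindent{\it Step 5: $(s+1)\beta$ divides $b^\circ$.} Let $E_J\neq\emptyset$. By (c), there is a point $w$ as in Step 3. Write $\mult$ for the multiplicity of a holonomic module along $W'\cap\{\sigma=0\}$ near $w'$.

Let $C$ be the cokernel of $t$ on the Rees module of $M$. Then $C/\hbar C$ and $C[\hbar]$ are the cokernel and kernel of $g$ on $\gr M$. The kernel vanishes near $w'$ by (\ref{microlocal}), so (\ref{rees}) gives $\gr(M/tM)=\cO_{W'}/(g)$ near $w'$. By (\ref{order}),
$$
\mult\cN=\deg b_J .
$$
For any nonzero $q\in\C[s]$, the sheaf $\gr(M/q(s)M)$ is a quotient of $\cO_{W'}/(\sigma^{\deg q})$ near $w'$, so $\mult(\cN/q(s)\cN)\leq\deg q$. Take $q=\gcd(b_J,b^\circ)$. Since $b^\circ$ kills $\cN$, we have $q(s)\cN=b_J(s)\cN$, and this has multiplicity zero by (\ref{upper}). Therefore $\deg b_J\leq\deg q$, that is, $b_J$ divides $b^\circ$.

\smallskip
\noindent{\it Step 6: $b^\circ$ divides $(s+1)\beta$.} Put $\cN'=(s+1)\beta(s)\cN$. The corresponding right module is a subquotient of $\cP$ supported on $g=0$. So the part of $\Ch(\cN')$ with $\eta\neq0$ lies in $\bigcup_J\varpi(\Lambda_J)$. All components of $\Ch(\cN')$ have dimension $N$, and (\ref{upper}) holds for every component of every $\Lambda_J$. Hence
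$$
\Ch(\cN')\subset\{\eta=0\}.
$$

Suppose that $\cN'\neq0$. The roots of $b^\circ$ are negative, so some nonzero section $v\in\C[s](s+1)\beta(s)e$ satisfies $\theta v=sv=-\alpha v$ with $\alpha>0$. The components of $\Ch(\cD v)$ are conormal varieties contained in $\{\eta=0\}$, so they are conormal to subvarieties of the form $X_0\times U$. Choose a maximal such $X_0$. Shrink $X$ around the generic point of $X_0$ so that $X_0$ is smooth and no other component remains. By Kashiwara's equivalence, $\cD v$ is then the direct image of a vector bundle with integrable connection on $X_0\times U$.

Multiplying $v$ by suitable elements of the ideal of $X_0$, which commute with $\theta$, we obtain a nonzero section of this bundle with $\theta$-eigenvalue $-\alpha$. Restrict it to a slice $\{x\}\times U$ on which it is nonzero. Since $r\geq2$, the space $U$ is simply connected, so the bundle has a flat holomorphic frame on this slice. Some coefficient of our section is then a nonzero holomorphic function $\psi$ on $\C^r\setminus\{0\}$ with $\theta\psi=-\alpha\psi$. By Hartogs' theorem $\psi$ extends to $\C^r$, and its Taylor expansion at $0$ contradicts $\alpha>0$. So $\cN'=0$.
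\end{proof}

\section{Additional remarks}\label{remarks}

\subsection{The hypotheses}

Formula (\ref{classical}) shows that Theorem \ref{resolution thm}(ii) fails for $r=1$. In Theorem \ref{main thm}, the forms must be general, and it is not enough that they define an isolated complete intersection singularity.

\begin{example}
For two general binary cubics, Theorem \ref{main thm} gives
$$
b_I(s)=\Big(s+\frac23\Big)(s+1)\Big(s+\frac43\Big)(s+2).
$$
For $(x_1^3,x_2^3)$ the roots are $-(i+j)/3$ with $1\leq i,j\leq3$ (see \cite{BMS06b}), and these include $-5/3$.
\end{example}

Our argument does not treat forms of different degrees.

\subsection{Minimal exponents}

In \cite{CDMO24}, the minimal exponent of a complete intersection is defined as the minimal exponent of $g|_{X\times U}$, that is, as the negative of the largest root of $b^\circ(s)/(s+1)$. For general forms of degree $d$, Lemma \ref{main lemma} gives the value $n/d$, in agreement with \cite{CDM25}. Dirks \cite{Dir23} proved that $b^\circ(s)/(s+1)$ and $b_I(s)/(s+r)$ have the same largest root. For $r=1$ these two polynomials are equal. Theorem \ref{main thm} shows that for $r\geq2$ they can differ, and that their quotient can have arbitrarily large degree already for $r=2$ and $d=3$.

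\begin{example}
For general quadrics in six variables we have $b^\circ(s)/(s+1)=(s+3)(s+\frac72)$ for every $r\geq2$. For $r=2$ and $r=3$, respectively,
\begin{align*}
b_I(s)&=(s+2)(s+3)\Big(s+\frac72\Big)(s+4),\\
b_I(s)&=(s+3)^2\Big(s+\frac72\Big)(s+4)(s+5).
\end{align*}
In the second case $V$ is a K3 surface, and the roots $-4$ and $-5$ come from $H^{1,1}_{\rm prim}(V)$ and $H^{0,2}(V)$.
\end{example}

\subsection{Prescribed integer roots}

Let $n_1,\dots,n_k$ be positive integers, not necessarily distinct. On $X=\A^{n_1}\times\cdots\times\A^{n_k}$, let $\fa$ be the product of the ideals of the origins of the factors. Its blow-up is the product of the blow-ups of the factors, so Theorem \ref{resolution thm}(i) gives $b_{\fa}(s)=\prod_i(s+n_i)$. This also follows from the product formula for ideals of Xu and Zuo \cite{XZ26}. By (\ref{mustata}), every monic polynomial that vanishes at $-1$ and whose roots are all negative integers is therefore the Bernstein-Sato polynomial of a polynomial.

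\end{document}
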